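\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theoremx}{Theorem}
\renewcommand{\theTheoremx}{\Alph{Theoremx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ux}{\underline{x}}
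\newcommand{\uy}{\underline{y}}
\newcommand{\ug}{\underline{g}}
\newcommand{\bn}{\mathbf{n}}

\begin{document}

\title{Detecting $F$-nilpotence with a single parameter ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Polstra and Quy proved that an excellent equidimensional local ring of prime characteristic is $F$-nilpotent exactly when $\fq^*=\fq^F$ for all parameter ideals $\fq$. We show that one parameter ideal is enough if it is generated by high powers of parameters, with a bound on the exponents that depends only on the ring. For such ideals we determine the length of $\fq^*/\fq^F$ up to a bounded factor. If $\fq$ is only required to lie in a high power of the maximal ideal, then the criterion holds in dimension at most three and fails in every higher dimension.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(R,\fm,k)$ is a Noetherian local ring of prime characteristic $p$ and dimension $d$, and $R^\circ$ is the complement of the union of its minimal primes. The Frobenius endomorphism induces an action $F$ on each local cohomology module $H^i_\fm(R)$. Let $0^*_{H^d_\fm(R)}$ be the set of $\eta\in H^d_\fm(R)$ for which some $c\in R^\circ$ kills $F^e(\eta)$ for all $e\gg0$. The ring is \emph{weakly $F$-nilpotent} if $F$ is nilpotent on $H^i_\fm(R)$ for all $i<d$. It is \emph{$F$-nilpotent} if $F$ is also nilpotent on $0^*_{H^d_\fm(R)}$. See \cite{ST17,KMPS23} for these singularities and \cite{MM26} for a recent survey.

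An element $r$ lies in the Frobenius closure $I^F$ of an ideal $I$ if $r^{p^e}\in I^{[p^e]}$ for some $e$. It lies in the tight closure $I^*$ if there is $c\in R^\circ$ with $cr^{p^e}\in I^{[p^e]}$ for all $e\gg0$. By a parameter ideal we mean an ideal generated by a full system of parameters. Polstra and Quy \cite[Theorem~A]{PQ19} proved that an excellent equidimensional local ring is $F$-nilpotent if and only if $\fq^*=\fq^F$ for every parameter ideal $\fq$.

This parallels the description of $F$-rational rings by the equalities $\fq^*=\fq$, with one difference. Hochster and Huneke showed that an equidimensional homomorphic image of a Cohen--Macaulay ring is $F$-rational as soon as \emph{one} parameter ideal is tightly closed \cite[Theorem~4.2]{HH94}. The criteria for $F$-nilpotence in \cite[Theorems~5.11 and~5.16]{PQ19} each involve infinitely many ideals, and we know of no later result which removes this feature. Our first theorem removes it. Recall that excellent local rings are homomorphic images of Cohen--Macaulay local rings \cite[Corollary~1.2]{K02}.

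\begin{Theoremx}\label{thmA}
Let $R$ be an equidimensional homomorphic image of a Cohen--Macaulay local ring. There is an integer $N$, depending only on $R$, such that the following are equivalent:
\begin{enumerate}
\item $R$ is $F$-nilpotent.
\item $\fq^*=\fq^F$ for every parameter ideal $\fq$.
\item $\fq^*=\fq^F$ for one ideal $\fq=(x_1^{n_1},\ldots,x_d^{n_d})$, where $x_1,\ldots,x_d$ is a system of parameters and $n_1,\ldots,n_d\geq N$.
\end{enumerate}
Conditions $(1)$ and $(2)$ remain equivalent if $R$ is not assumed to be equidimensional.
\end{Theoremx}

In particular, if $p^e\geq N$ then $F$-nilpotence can be tested on the $e$th Frobenius power of any one parameter ideal. Equidimensionality is needed for $(3)\Rightarrow(1)$, by Example~\ref{ex nonequi}.

Theorem~\ref{thmA} comes from an estimate for the gap between the two closures. For a module $A$ with a Frobenius action, let $\overline{A}$ be its quotient by the submodule of elements killed by a power of $F$. Set
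\[
J(R)=\Ann_{\widehat R}\Big(\overline{0^*_{H^d_\fm(R)}}\oplus\bigoplus_{i<d}\overline{H^i_\fm(R)}\Big).
\]
This is the unit ideal exactly when $R$ is $F$-nilpotent. If $R$ is $F$-finite and equidimensional, it defines the non-$F$-nilpotent locus (Remark~\ref{rem locus}).

\begin{Theoremx}\label{thmB}
Let $R$ be an equidimensional homomorphic image of a Cohen--Macaulay local ring, and let $J=J(R)$. There are positive integers $N$ and $C$ such that
\[
\frac1C\,\ell\big(\widehat R/(\fq\widehat R+J)\big)\ \leq\ \ell(\fq^*/\fq^F)\ \leq\ C\,\ell\big(\widehat R/(\fq\widehat R+J)\big)
\]
for all ideals $\fq=(x_1^{n_1},\ldots,x_d^{n_d})$, where $x_1,\ldots,x_d$ is a system of parameters and $n_1,\ldots,n_d\geq N$. The upper bound holds for every parameter ideal.
\end{Theoremx}

For $F$-finite equidimensional rings it follows that $\ell(\fq^*/\fq^F)$ is bounded if and only if $R$ is $F$-nilpotent on the punctured spectrum. Goto and Nakamura \cite{GN02} proved the corresponding statement for $\ell(\fq^*/\fq)$ and $F$-rationality.

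The natural strengthening of Theorem~\ref{thmA} would allow any parameter ideal $\fq\subseteq\fm^N$ in condition (3). We determine the dimensions in which this is true.

\begin{Theoremx}\label{thmC}\leavevmode
\begin{enumerate}
\item Let $R$ be an equidimensional homomorphic image of a Cohen--Macaulay local ring. Suppose that $d\leq3$, or that the non-Cohen--Macaulay locus of $\widehat R$ has dimension at most one. Then there is an integer $N$ such that $R$ is $F$-nilpotent whenever $\fq^*=\fq^F$ for one parameter ideal $\fq\subseteq\fm^N$.
\item For every prime $p$ and every $d\geq4$ there is a complete $F$-finite local domain of characteristic $p$ and dimension $d$ which is not $F$-nilpotent, but in which every power of the maximal ideal contains a parameter ideal $\fq$ with $\fq^*=\fq^F$.
\end{enumerate}
\end{Theoremx}

The proofs do not use the induction on filter regular sequences of \cite{PQ19}. We work with the tight closure truncation of the local cohomology complex, introduced by Bhatt, Ma and Schwede \cite{BMS18} and applied to parameter ideals by Ma and Quy \cite{MQ22}; see \cite{GMMQS26} for related work on Frobenius closure. From \cite{BMS18} we also take the idea that a high Frobenius pushforward turns a complex supported on a closed set into a complex of modules over the reduced quotient. We bound $\ell(\fq^*/\fq^F)$ from below by the length of the image, on Koszul homology, of one fixed map of finitely generated modules. That length is then estimated using the uniform bounds of Huneke \cite{H92} and of Klein, Ma, Quy, Smirnov and Yao \cite{KMQSY19}. We do not obtain an explicit value of $N$.

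Section~\ref{sec prelim} fixes notation and recalls the results we quote. Section~\ref{sec koszul} contains the estimates for Koszul homology. In Section~\ref{sec nilp} we prove a form of Theorem~\ref{thmB} which is valid in every local ring. Theorems~\ref{thmA} and~\ref{thmB} are deduced in Section~\ref{sec Fnil}, and Theorem~\ref{thmC} is proved in Section~\ref{sec deep}.

\section{Preliminaries}\label{sec prelim}

The theorems are trivial when $d=0$, so we assume $d\geq1$. We write $D(R)$ for the derived category, $F^e_*$ for restriction of scalars along $F^e$, and $(-)^\vee=\Hom_R(-,E)$, where $E$ is the injective hull of $k$. The basic facts on tight closure that we use are in \cite{HH90}.

\subsection{Koszul homology and uniform bounds}
For a sequence $\ux=x_1,\ldots,x_d$ and $\bn=(n_1,\ldots,n_d)$, put $\ux^{\bn}=x_1^{n_1},\ldots,x_d^{n_d}$. We write $\ux^n$ if all $n_i$ equal $n$, and $\bn\geq N$ if all $n_i\geq N$. Let $K(\ux)$ be the Koszul complex. For a module or complex $X$, the homology of $K(\ux)\otimes X$ is denoted by $H_i(\ux;X)$ and the cohomology of $\Hom(K(\ux),X)$ by $H^i(\ux;X)$. We set $h_i(\ux;X)=\ell(H_i(\ux;X))$. There are natural isomorphisms
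\[
H^i(\ux;X)^\vee\cong H_i(\ux;X^\vee),\qquad H_i(\ux;F^e_*X)\cong F^e_*H_i(\ux^{p^e};X),
\]
and the second holds for cohomology as well.

For a proper ideal $I$, a prime filtration of $R/I$ gives a constant $C$ such that
\begin{equation}\label{eq filtration}
\ell(R/(\fq+I))\leq C\max_{P\in\Min(I)}\ell(R/(\fq+P))\quad\text{for all $\fm$-primary ideals $\fq$}.
\end{equation}

\begin{theorem}[{\cite[Theorem~4.13]{H92}}]\label{thm huneke}
Let $A$ be a reduced ring essentially of finite type over an excellent local ring. There is an integer $L\geq1$ such that, for every ideal $I$, the integral closure of $I^L$ is contained in $I$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~B and Lemma~4.1]{KMQSY19}}]\label{thm kmqsy}
Let $A$ be a Noetherian local ring of dimension $s$ with equidimensional completion. There is a constant $C\geq1$ with the following properties.
\begin{enumerate}
\item $h_i(\uy;A)\leq C\,\ell(A/(\uy))$ for all $i$ and all systems of parameters $\uy$ of $A$.
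\item $C^{-1}n^s\ell(A/I)\leq\ell(A/I^n)\leq Cn^s\ell(A/I)$ for all $n\geq1$ and all ideals $I$ primary to the maximal ideal.
\end{enumerate}
\end{theorem}

\subsection{Frobenius actions}
Let $A$ be an Artinian $R$-module with a Frobenius action. By the Hartshorne--Speiser--Lyubeznik theorem (\cite[Proposition~1.11]{HS77}, \cite[Proposition~4.4]{L97}), one power of $F$ kills the whole kernel of $A\to\overline A$. The action on $\overline A$ is injective. Since $F(r\eta)=r^pF(\eta)$, the annihilator of $\overline A$ is a radical ideal.

Let $W\subseteq H^d_\fm(R)$ be a submodule with $F(W)\subseteq W$; we call such a submodule $F$-stable. Put
\[
A^i=H^i_\fm(R)\ \text{ for } i<d,\qquad A^d=W,\qquad J_W=\Ann_{\widehat R}\Big(\bigoplus_{i=0}^d\overline{A^i}\Big).
\]
For a parameter ideal $\fq$, let $\fq^W$ be the preimage of $W$ under the canonical map $R\to R/\fq\to H^d_\fm(R)$, and set
\[
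\lambda_W(\fq)=\ell\big(\fq^W/(\fq^W\cap\fq^F)\big).
\]
Neither $J_W$ nor $\lambda_W(\fq)$ changes when $R$ is completed. For $W=0$ the ideal $\fq^W$ is the limit closure $\fq^{\lim}$, and $J_0$ is the unit ideal exactly when $R$ is weakly $F$-nilpotent. For $W=0^*_{H^d_\fm(R)}$ we have $J_W=J(R)$.

\begin{remark}\label{rem locus}
Let $R$ be $F$-finite and equidimensional, and take $W=0^*_{H^d_\fm(R)}$. By local duality, the modules $\overline{A^i}$ are dual to the stable images of the Frobenius trace on $H^{-i}(\omega_R^\bullet)$ for $i<d$, and on $\omega_R/\tau(\omega_R)$ for $i=d$. Here $\tau(\omega_R)$ is the parameter test module. These images commute with localization and completion. Hence $J(R)$ is extended from the radical ideal of $R$ defining the non-$F$-nilpotent locus; compare \cite[Section~2]{ST17} and \cite[Section~5]{KMPS23}. We use this only to interpret our results.
\end{remark}

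\subsection{The truncated \v Cech complex}
Let $\cC$ be the \v Cech complex of $R$ on a fixed system of parameters. Let $\cC_W\subseteq\cC$ be the subcomplex which agrees with $\cC$ in degrees less than $d$ and is the preimage of $W$ in degree $d$. Then $H^i(\cC_W)=A^i$. Raising to the $p^e$th power defines $R$-linear chain maps $f^e:\cC_W\to F^e_*\cC_W$.

\begin{lemma}\label{lem formula}
Let $\fq=(\ux)$ be a parameter ideal. Then $H^d(\ux;\cC_W)\cong\fq^W/\fq$, and $\lambda_W(\fq)=\ell(\im H^d(\ux;f^e))$ for all $e\gg0$.
\end{lemma}

\begin{proof}
As $\fq$ is $\fm$-primary, the projection $\cC\to R$ induces $H^d(\ux;\cC)\cong R/\fq$. The complex $\cC/\cC_W$ is the module $H^d_\fm(R)/W$ placed in degree $d$. We therefore have an exact sequence
\[
0\to H^d(\ux;\cC_W)\to R/\fq\to H^d_\fm(R)/W,
\]
which gives the first claim. Applying it to $\ux^{p^e}$ as well, we identify $H^d(\ux;f^e)$ with the restriction to $\fq^W/\fq$ of the map $R/\fq\to F^e_*(R/\fq^{[p^e]})$, $r\mapsto r^{p^e}$. For $e\gg0$ its kernel is $(\fq^W\cap\fq^F)/\fq$.
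\end{proof}

The next lemma is well known; compare \cite[Lemma~5.7]{PQ19}.

\begin{lemma}\label{lem tight}
Let $W=0^*_{H^d_\fm(R)}$. Then $\fq^*\subseteq\fq^W$ for every parameter ideal $\fq$. Equality holds if $R$ is an equidimensional homomorphic image of a Cohen--Macaulay local ring.
\end{lemma}

\begin{proof}
We have $r\in\fq^W$ if and only if some $c\in R^\circ$ satisfies $cr^{p^e}\in(\fq^{[p^e]})^{\lim}$ for all $e\gg0$. This gives the inclusion. Let $\fa=\prod_{i<d}\Ann_RH^i_\fm(R)$. For any system of parameters $\uy$, the module $(\uy)^{\lim}/(\uy)=H^d(\uy;\cC_0)$ is filtered by subquotients of the modules $H^{d-i}(\uy;H^i_\fm(R))$ with $i<d$. So it is killed by $\fa$. If $R$ is a homomorphic image of a Cohen--Macaulay local ring then $\dim R/\fa<d$; see \cite[Section~5]{PQ19}. If $R$ is also equidimensional, choose $c'\in\fa\cap R^\circ$. For $r$ and $c$ as above, $c'cr^{p^e}\in\fq^{[p^e]}$ for all $e\gg0$.
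\end{proof}

\section{On the size of Koszul homology}\label{sec koszul}

In this section $R$ is complete, $P$ is a prime ideal, $T=R/P$ and $s=\dim T$. Systems of parameters are systems of parameters of $R$, so they have $d\geq s$ elements. We aim to show that an embedding of $T$ in a finitely generated module has large image on Koszul homology. Three lemmas come first.

\begin{lemma}\label{lem concave}
Let $z,\uy$ be a system of parameters and let $M$ be a finitely generated module. Then $h(n)=h_i(z^n,\uy;M)$ is nondecreasing in $n$, and $h(n)/n$ is nonincreasing.
\end{lemma}

\begin{proof}
With $U=H_i(\uy;M)$ and $V=H_{i-1}(\uy;M)$ we have $h(n)=\ell(U/z^nU)+\ell(0:_Vz^n)$. Put $h(0)=0$. Then
\[
h(n)-h(n-1)=\ell(z^{n-1}U/z^nU)+\ell\big((0:_Vz^n)/(0:_Vz^{n-1})\big).
\]
Multiplication by $z$ shows that both terms are nonincreasing in $n$. Thus $h$ is nondecreasing and concave.
\end{proof}

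\begin{lemma}\label{lem size}
There is a constant $C$ such that every system of parameters $\ux$ satisfies
\begin{enumerate}
\item $h_i(\ux;T)\leq C\,\ell(T/\ux T)$ for all $i$;
\item $h_i(\ux;T)\geq C^{-1}\ell(T/\ux T)$ for $0\leq i\leq d-s$.
\end{enumerate}
Moreover, if $M$ is a finitely generated module supported in $V(I)$, there is a constant $C'$ with $h_i(\ux;M)\leq C'\ell(R/((\ux)+I))$ for all $i$ and all $\ux$.
\end{lemma}

\begin{proof}
The last statement follows from (1) and a prime filtration of $M$. For (1) and (2) we replace $T$ by $T[X]_{\fm T[X]}$, which preserves lengths. The residue field is now infinite, and Theorems~\ref{thm huneke} and~\ref{thm kmqsy} apply to this domain. Let $L$ and $C_0$ be the constants they provide.

An invertible linear change of $\ux$ over $T$ does not affect Koszul homology. We may therefore assume that $\uy=x_1,\ldots,x_s$ generates a reduction of $\ux T$. Then $x_l^L\in\uy T$ for all $l$. Consequently the sequence $\ux'=\uy,x_{s+1}^L,\ldots,x_d^L$ satisfies
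\[
h_i(\ux';T)=\sum_{l=0}^{d-s}\binom{d-s}{l}h_{i-l}(\uy;T).
\]
The proof of Lemma~\ref{lem concave} applies to these sequences and gives $h_i(\ux;T)\leq h_i(\ux';T)\leq L^dh_i(\ux;T)$. Hence
\[
h_i(\ux;T)\leq2^dC_0\,h_0(\uy;T)=2^dC_0\,h_0(\ux';T)\leq2^dC_0L^d\,h_0(\ux;T).
\]
If $0\leq i\leq d-s$, the term $l=i$ of the sum gives $L^dh_i(\ux;T)\geq h_0(\uy;T)\geq h_0(\ux;T)$.
\end{proof}

\begin{lemma}\label{lem small}
Let $0\neq c\in T$, $0\leq i\leq d-s$ and $\varepsilon>0$. There is an integer $N$ such that
\[
\ell(0:_{H_i(\ux^{\bn};T)}c)\leq\varepsilon\,h_i(\ux^{\bn};T)
\]
for every system of parameters $\ux$ and every $\bn\geq N$.
\end{lemma}

\begin{proof}
We may assume that $c$ is not a unit. Then $T/cT$ is complete and equidimensional of dimension $s-1$. The constants $C_1,\ldots,C_4$ below are independent of $\ux$, $\bn$ and $N$. Put $H=H_i(\ux^{\bn};T)$. Since $H/cH$ embeds in $H_i(\ux^{\bn};T/cT)$, Lemma~\ref{lem size} gives
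\[
\ell(0:_Hc)=\ell(H/cH)\leq C_1\,\ell(T/(\ux^{\bn},c)T).
\]
Suppose $\bn\geq N$, and let $I\subseteq T$ be generated by the elements $x_l^{\lfloor n_l/N\rfloor}$. Then $I^{2dN}\subseteq\ux^{\bn}T\subseteq I^N$. Theorem~\ref{thm kmqsy}(2), applied to $T/cT$ and then to $T$, yields
\[
\ell(T/(\ux^{\bn},c)T)\leq C_2N^{s-1}\ell(T/I)\leq\frac{C_3}{N}\,\ell(T/I^N)\leq\frac{C_3}{N}\,\ell(T/\ux^{\bn}T).
\]
By Lemma~\ref{lem size}(2) we conclude that $\ell(0:_Hc)\leq(C_4/N)\,\ell(H)$.
\end{proof}

\begin{theorem}\label{thm image}
Let $\iota:T\to M$ be an injective map to a finitely generated $R$-module, and let $0\leq i\leq d-s$. There are positive integers $N$ and $C$ such that
\[
\ell\big(\im H_i(\ux^{\bn};\iota)\big)\geq C^{-1}\ell(T/\ux^{\bn}T)
\]
for every system of parameters $\ux$ and every $\bn\geq N$.
\end{theorem}

\begin{proof}
\emph{Step 1: reduction to the $F$-finite case.} Write $R=k[[X_1,\ldots,X_t]]/I$, and let $R'$ be the quotient of $\overline k[[X_1,\ldots,X_t]]$ by the extension of $I$. Then $R'$ is $F$-finite and flat over $R$, with maximal ideal $\fm R'$. Base change to $R'$ preserves lengths. For each $P'\in\Min(PR')$ we have $\dim R'/P'\leq s$ and embeddings $R'/P'\subseteq T\otimes R'\subseteq M\otimes R'$. By \eqref{eq filtration}, the theorem for these finitely many embeddings $R'/P'\subseteq M\otimes R'$ implies the theorem for $\iota$. So we assume that $R$ is $F$-finite.

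\emph{Step 2: exponents divisible by a fixed power of $p$.} By Krull's intersection theorem there is $q=p^a$ such that $\iota(1)\notin P^qM_P$. Then $T\to M/P^qM$ is injective. Thus $F^a_*T\to F^a_*(M/P^qM)$ is an injective map of finitely generated $T$-modules, and it splits over the fraction field of $T$. Clearing denominators gives an $R$-linear map $\rho:F^a_*M\to F^a_*T$ such that $\rho\circ F^a_*\iota$ is multiplication by some $0\neq c_0\in T$. For any sequence $\uy$ it follows that $c_0$ kills the kernel of $H_i(\uy;F^a_*\iota)$. Equivalently, $c=c_0^q$ kills the kernel of $H_i(\uy^q;\iota)$.

Put $\varepsilon=1/(2\cdot4^d)$. Choose $N$ as in Lemma~\ref{lem small} for $c$ and $\varepsilon$, and enlarge it so that $q$ divides $N$ and $q/N\leq\varepsilon$. Fix $\ux$ and write
\[
h(\bn)=h_i(\ux^{\bn};T),\qquad\kappa(\bn)=\ell\big(\ker H_i(\ux^{\bn};\iota)\big).
\]
Then $\kappa(\bn)\leq\varepsilon h(\bn)$ whenever $\bn\geq N$ and $q$ divides every entry of $\bn$.

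\emph{Step 3: arbitrary exponents.} We claim that $\kappa(\bn)\leq4^r\varepsilon h(\bn)$ if $\bn\geq N$ and exactly $r$ entries of $\bn$ are not divisible by $q$. The case $r=0$ is Step 2. If $r>0$, pick such an entry $n=n_l$ and regard $h$ and $\kappa$ as functions of this entry alone. Let $n_-<n<n_+$ be the adjacent multiples of $q$, so that $n_-\geq N$, and put $n'=n_-+n_+-n$. There is an exact sequence of $\ZZ[z]$-modules
\[
0\to\ZZ[z]/(z^n)\to\ZZ[z]/(z^{n_-})\oplus\ZZ[z]/(z^{n_+})\to\ZZ[z]/(z^{n'})\to0,
\]
with maps $g\mapsto(g,z^{n_+-n}g)$ and $(g_1,g_2)\mapsto g_2-z^{n_+-n}g_1$. Let $z$ act as $x_l$, and let $\uy$ consist of the other $d-1$ elements of $\ux^{\bn}$. Taking the derived tensor product with $K(\uy)\otimes X$ gives an exact sequence
\[
H_i(x_l^n,\uy;X)\xrightarrow{\ \sigma_X\ }H_i(x_l^{n_-},\uy;X)\oplus H_i(x_l^{n_+},\uy;X)\to H_i(x_l^{n'},\uy;X),
\]
which is natural in the $R$-module $X$. By Lemma~\ref{lem concave},
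\[
\ell(\im\sigma_T)\geq h(n_-)+h(n_+)-h(n')\geq h(n_-)\geq\frac{n_-}{n}h(n)\geq(1-\varepsilon)h(n).
\]
So $\ell(\ker\sigma_T)\leq\varepsilon h(n)$. Naturality with respect to $\iota$ now gives
\[
\kappa(n)\leq\varepsilon h(n)+\kappa(n_-)+\kappa(n_+).
\]
Lemma~\ref{lem concave} also gives $h(n_-)\leq h(n)$ and $h(n_+)\leq2h(n)$. By induction, $\kappa(n)\leq(1+3\cdot4^{r-1})\varepsilon h(n)\leq4^r\varepsilon h(n)$, as claimed.

Thus the image of $H_i(\ux^{\bn};\iota)$ has length at least $h(\bn)/2$ for all $\bn\geq N$. Lemma~\ref{lem size}(2) finishes the proof.
\end{proof}

\section{Nilpotence of Frobenius actions and lengths}\label{sec nilp}

Fix an $F$-stable submodule $W\subseteq H^d_\fm(R)$ and write $J=J_W$. We first show that a high power of Frobenius on $\cC_W$ factors through a complex supported on $V(J)$. Both bounds for $\lambda_W$ come from this factorization.

\begin{lemma}\label{lem factor}
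Suppose $R$ is complete. There are integers $a,m$ and a bounded complex $Z$ of Artinian modules killed by $J^m$ such that $f^a:\cC_W\to F^a_*\cC_W$ factors through $Z$ in $D(R)$.
\end{lemma}

\begin{proof}
Choose $h\geq1$ such that $F^h$ kills the kernel of $A^i\to\overline{A^i}$ for all $i$, and put $b=(d+1)h$. For $y\in J$, the chain map $f^h\circ y$ is zero on cohomology, and so are its Frobenius pushforwards. A morphism $X\to X'$ in $D(R)$ which is zero on cohomology induces morphisms $\tau^{\leq i}X\to X'$ that factor through $\tau^{\leq i-1}X'$. Hence a composite of $d+1$ such morphisms between complexes with cohomology in degrees $0,\ldots,d$ is zero. It follows that
\[
\cC_W\to F^b_*\cC_W,\qquad\eta\mapsto y^{p^h+p^{2h}+\cdots+p^{b}}\eta^{p^b},
\]
is zero in $D(R)$. The exponent of $y$ is at most $2p^b$, so $f^b\circ y^2=0$ in $D(R)$. Therefore $f^b$ factors through the natural map $\cC_W\to K(y^2)\otimes\cC_W$, for every $y\in J$.

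Let $y_1,\ldots,y_r$ generate $J$, and put $K_l=K(y_1^2,\ldots,y_l^2)$. We show by induction that $f^{lb}$ factors through $\cC_W\to K_l\otimes\cC_W$. Given such a factorization $K_l\otimes\cC_W\to F^{lb}_*\cC_W$, tensor it with $K(y_{l+1}^2)$ to obtain
\[
K_{l+1}\otimes\cC_W\to K(y_{l+1}^2)\otimes F^{lb}_*\cC_W=F^{lb}_*\big(K(y_{l+1}^{2p^{lb}})\otimes\cC_W\big).
\]
The first paragraph, applied to $y=y_{l+1}^{p^{lb}}$, gives a map from the last complex to $F^{(l+1)b}_*\cC_W$. The composite is the required factorization of $f^{(l+1)b}$.

So $f^{rb}$ factors through $Z'=K_r\otimes\cC_W$, whose cohomology is Artinian and killed by a power of $J$. The dual $Z'^\vee$ has bounded, finitely generated cohomology supported in $V(J)$. It is therefore isomorphic to $\mathbf R\Gamma_J(Z'^\vee)$, a complex of $J$-power torsion modules. That complex contains a quasi-isomorphic bounded subcomplex $G$ of finitely generated modules. By Matlis duality $Z'\cong G^\vee$, and we take $Z=G^\vee$.
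\end{proof}

\begin{proposition}\label{prop compare}
Suppose $R$ is complete. Let $P\in\Min(J)$ and $T=R/P$. There are an integer $i$ with $0\leq i\leq d-\dim T$, a finitely generated module $M$, and an injective map $\iota:T\to M$ such that
\[
\lambda_W(\fq)\geq\ell\big(\im H_i(\ux;\iota)\big)
\]
for every parameter ideal $\fq=(\ux)$. Moreover, either $i=0$ or $P\supseteq J_0$.
\end{proposition}

\begin{proof}
Choose $j$ and an element $v\in(\overline{A^j})^\vee\subseteq(A^j)^\vee$ which is nonzero after localizing at $P$. Since $\dim(A^j)^\vee\leq j$ by \cite[Theorem~8.1.1]{BH93}, the integer $i=d-j$ lies in the stated range. If $i>0$ then $P\supseteq\Ann\overline{A^j}\supseteq J_0$.

Let $G\to\cC_W^\vee$ be a resolution by finitely generated free modules, and put $M=G_j/\partial G_{j+1}$. The projection $G_j\to M$ defines a morphism $\mu:\cC_W^\vee\to M[j]$ in $D(R)$. On $H_j$ it induces an inclusion $(A^j)^\vee\subseteq M$. As $J$ is radical, there is $c\notin P$ with $cP\subseteq J$. Then $\Ann(cv)=P$, and we define $\iota$ by $\iota(1)=cv$. None of these choices involves $\fq$.

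Let $a,m,Z$ be as in Lemma~\ref{lem factor}, and let $\alpha:\cC_W\to Z$ be the first map in the factorization of $f^a$. Fix $e$ with $p^e\geq m$. Then $Y=F^e_*Z$ is a complex of $R/J$-modules. Consider
\[
\beta=F^e_*\alpha\circ f^e:\cC_W\to Y.
\]
Since $f^{e+a}$ factors through $\beta$, the kernel of $H^j(\beta)$ is killed by $F^{e+a}$. So the map $v:A^j\to E$ vanishes on this kernel and factors through
\[
\im H^j(\beta)\subseteq H^j(Y)\subseteq Y^j/\partial Y^{j-1}.
\]
The values of $v$ lie in $(0:_EJ)=(R/J)^\vee$, which is an injective $R/J$-module. We may therefore extend the induced map to $Y^j/\partial Y^{j-1}$, which gives a chain map $Y\to(R/J)^\vee[-j]$. Its composite with $\beta$ is a morphism
\[
\gamma_e:\cC_W\to(R/J)^\vee[-j]
\]
which factors through $f^e$ and satisfies $H^j(\gamma_e)=v$.

Now consider the composite
\[
T[j]\xrightarrow{\ c\ }(R/J)[j]\xrightarrow{\ \gamma_e^\vee\ }\cC_W^\vee\xrightarrow{\ \mu\ }M[j].
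\]
A morphism in $D(R)$ between two modules placed in the same degree is determined by its effect on homology. So this composite is $\iota[j]$, whatever the value of $e$. Using Matlis duality we obtain
\[
\ell\big(\im H^d(\ux;f^e)\big)\geq\ell\big(\im H^d(\ux;\gamma_e)\big)=\ell\big(\im H_d(\ux;\gamma_e^\vee)\big)\geq\ell\big(\im H_{d-j}(\ux;\iota)\big).
\]
For $e\gg0$ the left side is $\lambda_W(\fq)$, by Lemma~\ref{lem formula}.
\end{proof}

\begin{theorem}\label{thm general}
Let $R$ be any Noetherian local ring of characteristic $p$, and let $W\subseteq H^d_\fm(R)$ be $F$-stable. There are positive integers $N$ and $C$ such that:
\begin{enumerate}
\item $\lambda_W(\fq)\leq C\,\ell(\widehat R/(\fq\widehat R+J_W))$ for every parameter ideal $\fq$.
\item $\lambda_W(\fq)\geq C^{-1}\ell(\widehat R/(\fq\widehat R+J_W))$ whenever $\fq=(\ux^{\bn})$ with $\ux$ a system of parameters and $\bn\geq N$.
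\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $R$ is complete. Let $\fq=(\ux)$, and let $Z$ be as in Lemma~\ref{lem factor}. For $e\gg0$ the map $f^e$ factors through $Z$. So Lemma~\ref{lem formula} gives
\[
\lambda_W(\fq)\leq\ell(H^d(\ux;Z))\leq\sum_j\ell(H^{d-j}(\ux;Z^j))=\sum_jh_{d-j}(\ux;(Z^j)^\vee).
\]
The modules $(Z^j)^\vee$ are finitely generated and supported in $V(J)$. Thus (1) follows from Lemma~\ref{lem size}.

In (2) we may assume $J\neq R$. By Proposition~\ref{prop compare} and Theorem~\ref{thm image}, there are $N$ and $C'$ such that $\lambda_W(\fq)\geq\ell(R/(\fq+P))/C'$ for each of the finitely many $P\in\Min(J)$ and all $\fq=(\ux^{\bn})$ with $\bn\geq N$. Now apply \eqref{eq filtration}.
\end{proof}

The case $W=0$ gives a criterion which needs no hypothesis on the ring.

\begin{corollary}\label{cor weak}
For every Noetherian local ring $R$ of characteristic $p$ there is an integer $N$ such that the following are equivalent:
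\begin{enumerate}
\item $R$ is weakly $F$-nilpotent.
\item $\fq^{\lim}\subseteq\fq^F$ for every parameter ideal $\fq$.
\item $(\ux^{\bn})^{\lim}\subseteq(\ux^{\bn})^F$ for one system of parameters $\ux$ and one $\bn\geq N$.
\end{enumerate}
\end{corollary}

\section{\texorpdfstring{$F$}{F}-nilpotent rings}\label{sec Fnil}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Take $W=0^*_{H^d_\fm(R)}$ in Theorem~\ref{thm general}. By Lemma~\ref{lem tight} we have $\lambda_W(\fq)=\ell(\fq^*/\fq^F)$.
\end{proof}

\begin{corollary}\label{cor growth}
Let $R$ be as in Theorem~\ref{thmB}. Suppose that $R$ is not $F$-nilpotent, and put $\delta=\dim\widehat R/J(R)$.
\begin{enumerate}
\item For each system of parameters $\ux$, the ratio $\ell\big((\ux^n)^*/(\ux^n)^F\big)/n^\delta$ lies between two positive constants for all $n\geq N$.
\item The lengths $\ell(\fq^*/\fq^F)$ are bounded over all parameter ideals if and only if $\delta=0$.
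\end{enumerate}
\end{corollary}

\begin{proof}
Since $(\ux)^{dn}\subseteq(\ux^n)\subseteq(\ux)^n$, statement (1) follows from Theorem~\ref{thmB} and the growth of the Hilbert--Samuel function of $\widehat R/J(R)$. Statement (2) follows from (1) and the upper bound in Theorem~\ref{thmB}.
\end{proof}

The last assertion of Theorem~\ref{thmA} rests on the following observation.

\begin{lemma}\label{lem irreducible}
If $\fq^*=\fq^F$ for every parameter ideal $\fq$, then $R$ has only one minimal prime.
\end{lemma}

\begin{proof}
Suppose that $P_1\neq P_2$ are minimal primes, with $\dim R/P_1=d$. Choose $a\in P_1$ outside all other minimal primes, and $b\notin P_1$ inside all other minimal primes. Then $x_1=a+b$ lies in $\fm\cap R^\circ$, so it extends to a system of parameters $x_1,\ldots,x_d$. Let $\nu$ be a discrete valuation which is nonnegative on $R/P_2$ and positive on its maximal ideal. Choose $n>\nu(a)$ and put $\fq=(x_1,x_2^n,\ldots,x_d^n)$.

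Modulo each minimal prime, $a$ equals $0$ or $x_1$. Hence $a\in\fq^*=\fq^F$. So there are $q=p^e$ and $r\in R$ with
\[
a^q-rx_1^q\in(x_2^{nq},\ldots,x_d^{nq}).
\]
Reducing modulo $P_1$, where $\ux$ is still a system of parameters, shows that $r\in\fm$. Modulo $P_2$ the left side is $(1-r)a^q$. It follows that $\nu(a)\geq n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $W=0^*_{H^d_\fm(R)}$. If $R$ is $F$-nilpotent then $J_W$ is the unit ideal. Lemma~\ref{lem tight} and Theorem~\ref{thm general}(1) then give $\fq^*\subseteq\fq^W\subseteq\fq^F$. Thus $(1)\Rightarrow(2)$ holds in every local ring. The implication $(2)\Rightarrow(3)$ is trivial. With $N$ as in Theorem~\ref{thmB}, condition (3) forces $\fq\widehat R+J(R)=\widehat R$. Then $J(R)=\widehat R$, which is (1). Finally, (2) implies equidimensionality by Lemma~\ref{lem irreducible}, so this hypothesis is not needed for $(2)\Rightarrow(1)$.
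\end{proof}

\begin{remark}
Some hypothesis on $R$ is needed for $(2)\Rightarrow(1)$. Loepp and Simpson \cite[Theorem~C]{LS24} constructed a local domain which is not Cohen--Macaulay and in which every ideal is tightly closed. Its parameter ideals are Frobenius closed, so it is $F$-injective \cite{QS17}. Not being Cohen--Macaulay, it cannot be $F$-nilpotent.
\end{remark}

We end the section by showing that equidimensionality is needed for $(3)\Rightarrow(1)$. For background on tight closure in non-equidimensional rings, see \cite{Singh}.

\begin{example}\label{ex nonequi}
Let $k$ be an infinite field of characteristic $p$, and take variables $t_i$ indexed by $\ZZ/13$. Put
\[
m_i=t_it_{i+1}+t_{i+6}t_{i+8},\qquad g_i=t_i^2,\qquad g_i'=t_i^2+\epsilon m_i.
\]
Here $\epsilon\in k^\times$ is chosen so that the $g_i'$ have no common projective zero. This is possible because their resultant is a polynomial in $\epsilon$ which is nonzero at $\epsilon=0$.

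These $26$ quadrics have no linear syzygy. Indeed, suppose that $\sum a_it_i^2+\sum b_im_i=0$ with $a_i,b_i$ linear, and that $t_l$ occurs in $b_i$. If $l\notin\{i-2,\ldots,i+3\}$, consider the monomial $t_lt_it_{i+1}$. Otherwise $l\notin\{i+4,\ldots,i+10\}$, and we consider $t_lt_{i+6}t_{i+8}$. In either case the monomial is squarefree and only one pair of its indices differs by $\pm1$ or $\pm2$. So it occurs only once in the sum, which is impossible. Hence all $b_i$ vanish, and then so do all $a_i$. By flatness of Frobenius, for $q=p^e$ the coefficients of every homogeneous syzygy on the $g_i^q,g_i'^q$ have degree at least $2q$.

Let $T_n$ be the space of forms of degree $2n$ in the $t_i$. Consider the graded rings
\[
T=\bigoplus_nT_n,\qquad R_1=T[w_i:i\in\ZZ/13],\qquad R_2=\bigoplus_nT_n\otimes_kk[u,v]_n.
\]
They are direct summands of polynomial rings, so all their ideals are tightly closed. Map $R_1$ onto $T$ by $w_i\mapsto0$, and $R_2$ onto $T$ by $u,v\mapsto1$. The fibre product $R=R_1\times_TR_2$ has two components, of dimensions $26$ and $14$. The $26$ elements $(g_i,ug_i)$ and $(g_i'+w_i,vg_i')$ form a homogeneous system of parameters $\ux$.

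A nonzero relation $\sum a_ig_i^q+\sum b_ig_i'^q=0$ with $a_i,b_i\in T_n$ has $n\geq q$. It therefore lifts to the relation
\[
\sum(a_iu^{n-q}v^q)(ug_i)^q+\sum(b_iu^n)(vg_i')^q=0
\]
over $R_2$. Thus $H_1(\ux^q;R_2)\to H_1(\ux^q;T)$ is onto. From $0\to R\to R_1\oplus R_2\to T\to0$ we see that $R/(\ux^q)$ embeds in $R_1/\ux^qR_1\oplus R_2/\ux^qR_2$. So $(\ux^q)$ is tightly closed for every $q=p^e$, and this persists after localizing at the homogeneous maximal ideal. That local ring is not equidimensional, so it is not $F$-nilpotent \cite[Proposition~2.8]{PQ19}.
\end{example}

\section{Parameter ideals in high powers of the maximal ideal}\label{sec deep}

The first part of Theorem~\ref{thmC} is a special case of the next result. Recall that $J_0$ is the annihilator in $\widehat R$ of $\bigoplus_{i<d}\overline{H^i_\fm(R)}$.

\begin{theorem}\label{thm deep}
Let $R$ be an equidimensional homomorphic image of a Cohen--Macaulay local ring. Assume that $J_0=\widehat R$ or $\dim\widehat R/J_0\leq1$. If $R$ is not $F$-nilpotent, there is an integer $N$ such that $\fq^*\neq\fq^F$ for every parameter ideal $\fq\subseteq\fm^N$.
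\end{theorem}

\begin{proof}
Let $W=0^*_{H^d_\fm(R)}$. By Lemma~\ref{lem tight} we must show that $\lambda_W(\fq)>0$, and for this we may complete $R$. Choose $P\in\Min(J_W)$, and let $i$ and $\iota:T\to M$ be as in Proposition~\ref{prop compare}. Then $i=0$ or $\dim T\leq1$.

We claim that there is an ideal $\fb\subseteq T$ of finite colength such that, for every system of parameters $\ux$, some $i$-cycle of $K(\ux)\otimes T$ has a coefficient outside $\fb$. If $i=0$ or $T$ is a field, then every $i$-chain is a cycle and we take $\fb=\fm T$. If $\dim T=1$, take $\fb=tT$ with $0\neq t\in\fm T$. The module $U$ of $i$-cycles is nonzero by Lemma~\ref{lem size}(2). If all cycles had coefficients in $tT$, then $U=tU$ because $T$ is a domain. This contradicts Nakayama's lemma and proves the claim.

By the Artin--Rees lemma there is $N$ with $\iota^{-1}(\fm^NM)\subseteq\fb$. If $\fq=(\ux)\subseteq\fm^N$, then all boundaries of $K(\ux)\otimes M$ have coefficients in $\fm^NM$. So the cycle given by the claim has nonzero image in $H_i(\ux;M)$. Hence $\lambda_W(\fq)>0$.
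\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}(1)]
The ring $\widehat R$ is equidimensional, since $R$ is equidimensional and universally catenary. By local duality its non-Cohen--Macaulay locus is the support of $\bigoplus_{i<d}H^i_\fm(R)^\vee$, which contains $V(J_0)$. So Theorem~\ref{thm deep} applies if this locus has dimension at most one.

Now let $B=\widehat R_{\mathrm{red}}$. A high power of the Frobenius endomorphism of $\widehat R$ factors through $B$. Hence $\Ann_{\widehat R}H^i_\fm(B)$ kills $\overline{H^i_\fm(R)}$. All associated primes of $B$ have dimension $d$, so local duality gives $\dim H^i_\fm(B)^\vee<i$ for $i<d$. Thus $V(J_0)$ has dimension at most $d-2$, and Theorem~\ref{thm deep} applies if $d\leq3$.
\end{proof}

The counterexamples rest on one computation with syzygies.

\begin{lemma}\label{lem cubics}
Let $B=\FF_p[u,v,y,z]$. Put $Y=y+uv$, $Z=z+uv$, and
\[
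g_1=Yu+v^3,\qquad g_2=Yv,\qquad g_3=Zu,\qquad g_4=Zv+u^3.
\]
Then the natural map $H_1(\ug;B/(y,z)^3)\to H_1(\ug;B/(y,z))$ is zero.
\end{lemma}

\begin{proof}
Give $u,v$ degree $1$ and $y,z$ degree $2$, so that each $g_l$ has degree $3$. We grade Koszul complexes accordingly: a $1$-chain $(b_1,\ldots,b_4)$ has degree $n$ if the $b_l$ have degree $n-3$.

\emph{Degrees $n\geq7$.} We show that the target vanishes in these degrees. In $T=B/(y,z)=\FF_p[u,v]$ the $g_l$ become
\[
u^2v+v^3,\qquad uv^2,\qquad u^2v,\qquad uv^2+u^3,
\]
which is a basis of the cubic forms. So the module $U_1$ of $1$-cycles of $K(\ug)\otimes T$ is the syzygy module of $(u,v)^3$, namely $T(-4)^3$. Let $U_2$ be the module of $2$-cycles. The map $\bigwedge^2U_1\to U_2$ is an isomorphism away from the origin, and both modules are reflexive. Hence $U_2\cong T(-8)^3$. The differential $T(-6)^6\to U_1$ is therefore injective in degree $7$, where both sides have dimension $12$. So $H_1(\ug;T)_7=0$. Since $H_1(\ug;T)$ is generated in degree $4$, it vanishes in all degrees $n\geq7$.

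\emph{Degrees $n\leq6$.} We first show that $H_1(\ug;B)$ vanishes in these degrees. The ideal $(\ug)$ contains
\begin{align*}
v^4&=vg_1-ug_2,& u^3v^2&=v^2g_4-Zg_1+Yg_3,\\
u^4&=ug_4-vg_3,& u^2v^3&=u^2g_1-Yg_4+Zg_2,
\end{align*}
and hence all quintic forms in $u,v$. Every monomial of degree $5$ in $u,v,Y,Z$ is divisible by $u$ or $v$. The congruences $Yu\equiv-v^3$, $Yv\equiv Zu\equiv0$ and $Zv\equiv-u^3$ reduce it to a form in $u,v$. Therefore $(\ug)_5=B_5$. As $(\ug)\subseteq(u,v)$, it follows that $(\ug)_6=(u,v)_6$. Counting monomials gives
\[
\dim B_2=5,\qquad\dim B_5=20,\qquad\dim B_3=8,\qquad\dim(u,v)_6=26.
\]
So $\ug$ has no syzygy of degree $5$, and hence none of lower degree. The syzygies of degree $6$ form a space of dimension $4\cdot8-26=6$. The six Koszul syzygies are linearly independent, so they span it.

Now let $(b_l)$ be a $1$-chain of degree $n\leq6$ with $\sum b_lg_l\in(y,z)^3$. This sum lies in $(u,v)\cap(y,z)^3$, which is zero in degrees less than $7$. So $(b_l)$ is a cycle over $B$, and therefore a boundary.
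\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}(2)]
Let $Q=\FF_p[[u,v,y,z,w_5,\ldots,w_d]]$ and $\fp=(y,z)Q$. Choose $\theta\in\FF_{p^2}\setminus\FF_p$, and put
\[
S=Q\otimes_{\FF_p}\FF_{p^2}=Q\oplus\theta Q,\qquad R=Q+\fp^3S=Q\oplus\theta\fp^3.
\]
The ring $R$ is module-finite over $Q$. It is a complete $F$-finite local domain of dimension $d$ with residue field $\FF_p$. Since $S$ is a regular domain which is module-finite over $R$, we have $I^*=IS\cap R$ for every ideal $I$ of $R$.

\emph{The ring is not $F$-nilpotent.} Let $\fq_0=(y^3,z,u,v,w_5,\ldots,w_d)R$. Then $\theta y^3\in\fq_0^*$. Suppose that $\theta y^3\in\fq_0^F$. Then for some $q=p^e$ and $r\in R$ we have
\[
(\theta^q-r)y^{3q}\in(z,u,v,w_5,\ldots,w_d)S.
\]
So $\theta^q-r$ is not a unit of $S$. This is impossible, because the residue of $r$ lies in $\FF_p$ and $\theta^q$ does not. By Theorem~\ref{thmA}, $R$ is not $F$-nilpotent.

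\emph{The parameter ideals.} Fix $n\geq3$. Consider the flat map $B[w_5,\ldots,w_d]\to Q$ which fixes $y,z$ and sends each of $u,v,w_5,\ldots,w_d$ to its $n$th power. Let $g_1',\ldots,g_d'$ be the images of $g_1,\ldots,g_4,w_5,\ldots,w_d$. They lie in $\fm_Q^n$, and $(\ug')+\fp$ is $\fm_Q$-primary. Adjoining the variables $w_l$ to both the ring and the sequence does not change Koszul homology. So Lemma~\ref{lem cubics} and flatness show that
\begin{equation}\label{eq zero}
H_1(\ug';Q/\fp^3)\to H_1(\ug';Q/\fp)\quad\text{is zero.}
\end{equation}

By the coset form of prime avoidance \cite[Theorem~124]{Kap74}, we can choose $x_l\in g_l'+\fp^n$ successively so that $x_l$ avoids those minimal primes of $(x_1,\ldots,x_{l-1})$ which do not contain $\fp$. Every prime of $Q$ which contains $\ux$ but not $\fp$ then has height at least $d$. Every prime which contains both $\ux$ and $\fp$ is $\fm_Q$. Hence $\ux$ is a system of parameters of $Q$, and $\fq=\ux R$ is a parameter ideal of $R$ contained in $\fm^n$. Since $n\geq3$, statement \eqref{eq zero} holds with $\ux$ in place of $\ug'$.

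\emph{The two closures agree.} Let $r\in\fq^*=\fq S\cap R$. Write $r=\sum x_l(a_l+\theta b_l)$ with $a_l,b_l\in Q$. As $r\in R$, we have $\sum x_lb_l\in\fp^3$. By \eqref{eq zero}, the vector $(b_l)$ is congruent modulo $\fp$ to a Koszul boundary. Subtracting that boundary does not change $r$, so we may assume that all $b_l$ lie in $\fp$. Then
\[
(a_l+\theta b_l)^{p^2}=a_l^{p^2}+\theta b_l^{p^2}\in R,
\]
because $p^2\geq3$. Hence $r^{p^2}\in\fq^{[p^2]}$. This proves that $\fq^*=\fq^F$.
\end{proof}

\begin{remark}
For $d=4$ the ring above has $\dim R/J_0\leq2$, by the proof of Theorem~\ref{thmC}(1). So the bound on $\dim\widehat R/J_0$ in Theorem~\ref{thm deep} is sharp.

A one-dimensional version shows that $N$ in Theorem~\ref{thmA} cannot be chosen in terms of $d$ and $p$ alone. In $\FF_p[[y]]+y^L\FF_{p^2}[[y]]$, the element $\theta y^L$ lies in $(y^L)^*$ but not in $(y^L)^F$. For $0<n<L$, every element of $(y^n)^*$ has the form $y^ns$, where $s\in\FF_{p^2}[[y]]$ has constant term in $\FF_p$. A high $p$-power of $s$ lies in the ring, so $(y^n)^*=(y^n)^F$.
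\end{remark}

\end{document}
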